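# Instance-optimal estimation of the Gibbs partition function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolmogorov showed that a log partition ratio of size at most $q$, for a Hamiltonian with values in $\{0\}\cup[1,n]$, can be estimated within $\varepsilon$ from $O(q\varepsilon^{-2}\ln n)$ Gibbs samples. We give an algorithm that knows neither $q$ nor $n$ and uses $O(\ell^2\varepsilon^{-2}+\ell\ln(2+q))$ samples. Here $\ell$ is the length of the shortest constant-overlap cooling schedule of the given instance. Up to constants, this is never worse than the known bounds. The first term is necessary on every instance with $\ell\ge2$. The algorithm tolerates sampling error of order $\varepsilon/\ell$ in total variation, which is optimal and improves the known tolerance at least quadratically. We also determine the worst-case complexity for integer Hamiltonians for all $q$ and $n$, and the optimal leading constant in Kolmogorov's theorem.

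## 1. Introduction

### 1.1 The model

An *instance* $\Gamma$ consists of a finite set $\mathcal H\subset[0,\infty)$ of energies, real weights $c_h>0$, and real numbers $\beta_{\min}<\beta_{\max}$. For a Hamiltonian on a finite state space, $c_h$ is the number, or total weight, of the states of energy $h$. Put
$$Z(\beta)=\sum_h c_he^{-\beta h},\qquad \mu_\beta(h)=\frac{c_he^{-\beta h}}{Z(\beta)},\qquad z=\ln Z,\qquad q^*=z(\beta_{\min})-z(\beta_{\max}).$$
An oracle call at $\beta$ returns an independent sample $H\sim\mu_\beta$. An algorithm is *$(\varepsilon,\delta)$-correct* on $\Gamma$ if its output is within $\varepsilon$ of $q^*$ with probability at least $1-\delta$. Throughout, $0<\varepsilon\le1$ and $0<\delta\le1/4$. Our algorithms query only $\beta\in[\beta_{\min},\beta_{\max}]$. Our lower bounds allow adaptive queries at any real $\beta$.

An *$\eta$-oracle* returns a nonnegative number whose law, conditional on the past, is within total variation distance $\eta$ of $\mu_\beta$.

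For real $q\ge2$ and integer $n\ge2$, let $\mathcal R(q,n)$ be the class of instances with $q^*\le q$ and $\mathcal H\subset\{0\}\cup[1,n]$. Let $\mathcal I(q,n)$ be the subclass with integer energies.

### 1.2 Previous results

- Improving on [SVV, Hu], Kolmogorov [Ko] used $O(q\varepsilon^{-2}\ln n)$ expected calls on $\mathcal R(q,n)$ for $\delta=1/4$. His explicit parameters give the leading constant $28.8$. He allowed $\eta=O(\varepsilon^2/(q\ln n))$. The later works [HK, HKLYZ, GLYYZ] likewise take $\eta$ inversely proportional to the number of calls.
- Harris and Kolmogorov [HK] obtained $O(q\min\{q,\ln n\}\,\varepsilon^{-2}\ln\frac1\delta)$ on $\mathcal R(q,n)$. On $\mathcal I(q,n)$ they also proved the upper bound $O(n^2\ln n\cdot\varepsilon^{-2}\ln\frac1\delta+n\ln q)$ and the lower bound $\Omega(\min\{q,n^2\}\,\varepsilon^{-2}\ln\frac1\delta)$.
- Following [HKLYZ], Guo, Liu, Yang, Yin and Zhang [GLYYZ] achieved $O(q\varepsilon^{-2}\ln n)$ non-adaptively. Using instances with fractional energies, they proved the lower bound $\Omega(q\min\{q,\ln n\}\,\varepsilon^{-2})$.

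The worst-case order on $\mathcal R(q,n)$ is therefore settled. These results do not determine the complexity of an individual instance, the order on $\mathcal I(q,n)$, the tolerable sampling error, or the leading constant.

### 1.3 New results

For $a\le b$, let
$$\kappa(a,b)=z(a)+z(b)-2z\Big(\frac{a+b}2\Big).$$
Let $\ell=\ell(\Gamma)$ be the least number of intervals $[a,b]$ with $\kappa(a,b)\le1$ into which $[\beta_{\min},\beta_{\max}]$ can be divided. Below, $c$, $C$, $\varepsilon_0$ and the constants implied in Theorems 1–3 are positive and absolute.

**Theorem 1 (algorithm).** There is an algorithm whose only inputs are $\beta_{\min},\beta_{\max},\varepsilon,\delta$, with the following guarantee. On every instance, and with every $\eta$-oracle with $\eta\le c\varepsilon/\ell$, it makes
$$O\Big(\frac{\ell^2}{\varepsilon^2}\ln\frac1\delta+\ell\ln(2+q^*)\Big)$$
calls in expectation. With probability at least $1-\delta$, it estimates $z(\beta_{\min})-z(\beta)$ within $\varepsilon$ simultaneously for all $\beta\in[\beta_{\min},\beta_{\max}]$.

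On $\mathcal R(q,n)$, Lemma 5 gives $\ell^2=O(q\min\{q,\ln n\})$, and $\ell\ln(2+q)=O(\ell^2+q)$. So Theorem 1 contains the best known worst-case bound, and it raises the tolerance from order $\varepsilon^2/(q\ln n)$ to at least order $\varepsilon/\sqrt{q\ln n}$.

On particular instances the cost is lower. For the Ising model on a bounded-degree graph with edge set $E$, on a fixed interval $[0,\beta]$, Lemma 5(a) gives $\ell^2=O(|E|)$, whereas $q^*\ln n=\Theta(|E|\ln|E|)$.

**Theorem 2 (lower bound for each instance).** Let $\Gamma$ be any instance with $\ell\ge2$, and let $\varepsilon\le\varepsilon_0$. There is an instance $\Gamma'$ with the same energies and endpoints, and with $q^*(\Gamma')<q^*(\Gamma)-2\varepsilon$, such that:

(a) Every algorithm that is $(\varepsilon,\delta)$-correct on both instances makes $\Omega(\ell^2\varepsilon^{-2}\ln\frac1\delta)$ expected calls on $\Gamma$.

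(b) An exact oracle for $\Gamma'$ is a $(C\varepsilon/\ell)$-oracle for $\Gamma$. Hence no number of calls suffices at that sampling error.

Thus, when $\ell\ge2$, $\varepsilon\le\varepsilon_0$ and $\varepsilon^2\ln(2+q^*)\le\ell$, our algorithm is within a constant factor of every correct algorithm on $\Gamma$, even one tuned to $\Gamma$.

**Theorem 3 (integer energies).** For all $q,n\ge2$ and $\varepsilon\le\varepsilon_0$, the optimal worst-case expected number of calls on $\mathcal I(q,n)$ is
$$\Theta\Big(\frac{\Phi}{\varepsilon^2}\ln\frac1\delta+n\ln\Big(1+\frac q{n^2}\Big)\Big),\qquad \Phi=q\min\Big\{q,\ \ln\Big(1+\frac{n^2}q\Big)\Big\}.$$

This closes the gap in [HK] from both sides. At $q=n^2$ it lowers the upper bound by a factor $\ln n$. At $q=n$ it raises the lower bound by a factor $\ln n$. It also shows that the second term in Theorem 1 cannot be dropped.

**Theorem 4 (sharp constant).** Put $\lambda=\ln n$ for the class $\mathcal R(q,n)$, and $\lambda=\ln(n/\sqrt q)$ for $\mathcal I(q,n)$. Fix $\delta$, and define $\zeta$ by $\mathbb P(|G|>\zeta)=\delta$, where $G$ is standard normal. Suppose that $\varepsilon\to0$, $\lambda\to\infty$ and $q/\lambda\to\infty$. Then the least $N$ such that some algorithm making at most $N$ calls is $(\varepsilon,\delta)$-correct on the whole class is
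$$(1+o(1))\,\zeta^2\,\frac{q\lambda}{\varepsilon^2}.$$

For $\delta=1/4$, this replaces Kolmogorov's $28.8$ by $\zeta^2\approx1.323$.

The algorithm of Theorem 1 is adaptive and its constants are not optimized. We do not claim that it is optimal on instances with $\ell=1$.

### 1.4 Ideas from earlier work

Schedules with bounded $\kappa$, and inequality (4) below, come from [SVV]; see also [Hu, AHNTW]. It is known that a *given* schedule of length $\ell$ yields an estimator of cost $O(\ell^2/\varepsilon^2)$ with exact samples [AHNTW]. What is new here is finding a schedule of length $O(\ell)$ cheaply, estimating robustly along it, and proving that $\ell^2$ is always necessary.

Identity (6) is Bennett's acceptance ratio [Be]. Our search is a form of probabilistic bisection [BZ], and [HK] also uses noisy search with medians. The lower bound of [GLYYZ] reweights one specific instance by a logarithm-like statistic of small variance. Theorem 2 constructs such a statistic for every instance, and the lower bound in Theorem 4 sharpens their example. The upper bound in Theorem 4 uses thermodynamic integration [GM] on a geometric grid like that of [BSVV].

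## 2. The schedule length

Write $m(\beta)=-z'(\beta)=\mathbb E_\beta H\ge0$, and recall that $z''(\beta)=\operatorname{Var}_\beta H$. The likelihood ratios are monotone, so $\mu_\beta$ is stochastically decreasing in $\beta$. Taylor's formula gives
$$\kappa(a,b)=\int_a^b\min\{u-a,\,b-u\}\,z''(u)\,du.\tag{1}$$
Hence $\kappa$ is monotone under inclusion, and superadditive over intervals with disjoint interiors. Since $\sum_h\sqrt{\mu_a(h)\mu_b(h)}=e^{-\kappa(a,b)/2}$, the standard Hellinger bounds give
$$1-e^{-\kappa(a,b)/2}\le d_{TV}(\mu_a,\mu_b)\le\sqrt{1-e^{-\kappa(a,b)}}.\tag{2}$$

Define the *greedy points* as follows. Set $g_0=\beta_{\min}$. While $\kappa(g_{i-1},\beta_{\max})>1$, let $g_i>g_{i-1}$ satisfy $\kappa(g_{i-1},g_i)=1$. By monotonicity the greedy choice is optimal, so it produces $g_0<\dots<g_k<\beta_{\max}$ with $k=\ell-1$. Put
$$s_i=\frac{z(g_{i-1})-z(g_i)}{g_i-g_{i-1}},\qquad\text{so that}\qquad m(g_i)<s_i<m(g_{i-1}).$$
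We have $\mu_{g_i}(h)>\mu_{g_{i-1}}(h)$ exactly when $h<s_i$. So (2) gives
$$\mu_{g_i}(H<s_i)-\mu_{g_{i-1}}(H<s_i)\ge1-e^{-1/2}>0.39.\tag{3}$$

**Lemma 5.** Let $\bar m\ge\max\{1,m(\beta_{\min})\}$.

(a) $\ell\le1+q^*$, and $\ell\le1+\sqrt{(\beta_{\max}-\beta_{\min})\bar m}$.

(b) If $\mathcal H\subset\{0\}\cup[1,\infty)$, then $\ell\le2+\sqrt{q^*\ln(2\bar m)}$.

(c) If $\mathcal H\subset\mathbb Z$ and $0<y\le\bar m$, then $\ell\le2+2\lceil y\rceil+\sqrt{q^*\ln(\bar m/y)}$.

*Proof.* We may assume $k\ge1$. The first bound in (a) follows from $\kappa(a,b)\le z(a)-z(b)$. The second follows from $\kappa(a,b)\le(b-a)(m(a)-m(b))$ and Cauchy–Schwarz over the greedy intervals.

Let $u$ and $v$ be the decreases of $z$ on the first and second halves of $[g_{i-1},g_i]$. Then $u-v=1$, and
$$\ln\frac{m(g_{i-1})}{m(g_i)}\ge\ln\frac uv\ge\frac{u-v}{u+v}=\frac1{z(g_{i-1})-z(g_i)}.$$
By Cauchy–Schwarz, for every $j\le k$,
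$$j^2\le q^*\ln\big(\bar m/m(g_j)\big).\tag{4}$$

For (b), suppose $m(a)\le1/2$. Then $\mu_a(0)\ge1/2$, so $\kappa(a,b)\le z(a)-z(b)\le\ln2<1$ for all $b\ge a$. Therefore $m(g_{k-1})>1/2$. Apply (4) with $j=k-1$.

For (c), the event $H<s_i$ depends only on the positive integer $\lceil s_i\rceil$. By (3) and stochastic monotonicity, at most two indices share a value of $\lceil s_i\rceil$. So at most $2\lceil y\rceil$ indices have $s_i\le y$. If $s_j>y$, then $m(g_{j-1})>y$, and (4) gives $j\le1+\sqrt{q^*\ln(\bar m/y)}$. ∎

## 3. The algorithm: proof of Theorem 1

### 3.1 Batches and steps

By maximal coupling, we may accompany each oracle answer by an *ideal answer*. Conditional on the past, the ideal answer has law $\mu_\beta$ and differs from the actual answer with probability at most $\eta$.

A *batch* consists of $M$ calls at one $\beta$. Its *discrepancy* $D$ is the supremum, over half-lines, of the absolute difference between empirical frequency and $\mu_\beta$-probability. The empirical mean of any monotone $[0,1]$-valued function is within $D$ of its $\mu_\beta$-mean.

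The Dvoretzky–Kiefer–Wolfowitz inequality [Ma] says that the ideal answers have discrepancy above $u$ with probability at most $2e^{-2Mu^2}$. Bounding the number of non-ideal answers by the Azuma–Hoeffding inequality, we get
$$\mathbb P(D>\eta+2u\mid\text{past})\le3e^{-2Mu^2}.\tag{5}$$
Call a batch *accurate* if $D\le0.01$, and take $c\le0.005$. By (5), there is an absolute integer $K$ such that, for every integer $r\ge1$, a batch of size $Kr$ is inaccurate with conditional probability at most $10^{-3}e^{-r}$.

A *step* is a triple $(a,b,x)$ with $a<b$ and $x\ge0$. With $t=b-a$, define
$$A=\mathbb E_a\min\{1,e^{-t(H-x)}\},\qquad B=\mathbb E_b\min\{1,e^{t(H-x)}\}.$$
Put $F(\beta)=e^{\beta x}Z(\beta)$. Both $F(a)A$ and $F(b)B$ equal
$$S=\sum_hc_h\min\{e^{-a(h-x)},e^{-b(h-x)}\}.$$
Hence
$$z(a)-z(b)=tx+\ln B-\ln A.\tag{6}$$
Call the step *sound* if $A,B\ge0.1$ and either $b=\beta_{\max}$ or $\kappa(a,b)\ge0.01$.

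### 3.2 Finding a sound step

For fixed $a$ and $x$, write $A(t)$ and $B(t)$ for the quantities above. To *estimate* $B(t)$ means to take the corresponding empirical mean in a fresh batch at $a+t$.

**Procedure Attempt$(a,r)$.** Let $T=\beta_{\max}-a$.

1. Take a batch of size $Kr$ at $a$, and let $x$ be a median of the answers.
2. Estimate $B(T)$ from $Kr$ calls. If the estimate is at least $0.11$, return $(a,\beta_{\max},x)$. This always happens when $x=0$.
3. Put $T'=\min\{T,2^r/x\}$ and $w\equiv1$ on $[0,T']$. Repeat the following $10r$ times. Choose $t$ with $\int_0^tw=\int_t^{T'}w$, and estimate $B(t)$ from $K$ calls. If the estimate is at least $1/4$, halve $w$ on $[0,t]$. Otherwise halve $w$ on $[t,T']$.
4. Choose 30 of these $10r$ iterations independently and uniformly. For each, estimate its $B(t)$ afresh from $Kr$ calls. If some estimate lies in $[0.11,0.37]$, return the corresponding $(a,a+t,x)$. Otherwise fail.

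**Lemma 6.** Attempt$(a,r)$ makes $O(r)$ calls. It returns an unsound step with probability at most $e^{-r}$. If $2^r\ge q^*+3$, it fails with probability at most $0.1$.

*Proof.* The bound on calls is immediate. Lines 1, 2 and 4 use at most 32 batches. All of them are accurate except with probability at most $0.032e^{-r}$.

*Soundness.* Suppose these batches are accurate. Then $\mu_a(H\le x)$ and $\mu_a(H\ge x)$ are both at least $0.49$, so $A(t)\ge0.49$ for all $t$. Any returned step has $B\ge0.1$. A step returned in line 4 also has $\mu_b(H\ge x)\le B\le0.38$. Thus $d_{TV}(\mu_a,\mu_b)\ge0.11$, and $\kappa(a,b)\ge0.01$ by (2).

*The target window.* Now let $2^r\ge q^*+3$. Condition on accurate batches in lines 1 and 2, and on no return in line 2. Then $x>0$ and $B(T)<0.12$.

The function $B$ is continuous, and $B(0)=1$. It is nonincreasing, because its integrand is nondecreasing in $H$ and nonincreasing in $t$. So there are $t_1<t_2<T$ with $B(t_1)=0.36$ and $B(t_2)=0.12$.

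Since $H\ge0$, we have $B(t)\ge e^{-tx}$, and hence $t_1\ge1/x$. Since $ue^{-tu}\le1/(et)$ for $u\ge0$, we have $|A'(t)|\le1/(et)$. Differentiating (6) gives, for $t\ge1/x$,
$$-(\ln B)'(t)=x-m(a+t)-\frac{A'(t)}{A(t)}\le x+\frac1{0.49\,et}\le2x.$$
Therefore $t_2-t_1\ge(\ln3)/(2x)>1/(2x)$. Also, (6) gives $t_2x\le q^*+\ln(1/0.12)<2^r$. So $[t_1,t_2]\subset[0,T']$.

*The search.* Let $N_1$ count the iterations of line 3 with $t\in[t_1,t_2]$, and let $N_2$ count those with an inaccurate batch. No other iteration changes $w$ on $[t_1,t_2]$. Every iteration multiplies $\int w$ by $3/4$. So at the end,
$$\frac{2^{-N_1-N_2}}{2x}\le\int_0^{T'}w\le\frac{2^r(3/4)^{10r}}x\le\frac{2^{-3r}}x.$$
Thus $N_1+N_2\ge3r-1\ge2r$. Since $\mathbb EN_2\le0.01r$, Markov's inequality shows that $N_1\ge r$ except with probability at most $0.01$.

In that case, line 4 picks some $t\in[t_1,t_2]$ except with probability at most $0.9^{30}<0.05$. An accurate estimate at such a $t$ lies in $[0.11,0.37]$. The total failure probability is at most $0.032+0.01+0.05<0.1$. ∎

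### 3.3 Building the schedule

Start at $a_1=\beta_{\min}$. To find step $i$, put $r_i=\lceil\ln(8i^2/\delta)\rceil$. Run Attempt$(a_i,r)$ for $r=r_i,2r_i,4r_i,\dots$ until it returns a step $(a_i,b_i,x_i)$. Stop if $b_i=\beta_{\max}$, and otherwise set $a_{i+1}=b_i$. Let $\nu$ be the number of steps.

Conditional on the past, Lemma 6 has two consequences.

- Step $i$ is unsound with probability at most $2e^{-r_i}\le\delta/(4i^2)$.
- Step $i$ has expected cost $O(r_i+\ln(2+q^*))$. Indeed, once $2^r\ge q^*+3$, the cost bound doubles at each attempt, while the probability of continuing is at most $0.1$.

In particular, all steps are sound with probability at least $1-\delta/2$. The number $W$ of unsound steps satisfies $\mathbb E2^W\le\prod_i(1+\delta/(4i^2))<2$.

Fix a division into $\ell$ intervals with $\kappa\le1$. By superadditivity, each interval contains at most 100 sound non-final steps. At most $\ell-1$ steps have a division point in their interior. Hence
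$$\nu\le101\ell+W,\qquad\mathbb E\nu^2=O(\ell^2).\tag{7}$$
The expected cost of building the schedule is therefore
$$O\big(\mathbb E[\nu\ln(2\nu/\delta)]+\mathbb E[\nu]\ln(2+q^*)\big)=O\big(\ell^2\ln\tfrac1\delta+\ell\ln(2+q^*)\big).$$

### 3.4 Estimation

Consider a step $(a,b,x)$ and a point $\beta\in[a,b]$. Put
$$U=\mathbb E_a\big[\mathbf 1_{H>x}\,e^{-(\beta-a)(H-x)}\big],\qquad V=\mathbb E_b\big[\mathbf 1_{H\le x}\,e^{(b-\beta)(H-x)}\big].$$
Then $F(\beta)=F(a)U+F(b)V$ and $F(\beta)\ge S$. It follows that
$$z(a)-z(\beta)=(\beta-a)x-\ln A-\ln\max\Big\{1,\frac UA+\frac VB\Big\}.\tag{8}$$

Let $M=\lceil C_1\nu\varepsilon^{-2}\ln\frac1\delta\rceil$, where $C_1$ is a large constant. For each step, take fresh batches of size $M$ at $a_i$ and at $b_i$. Let $\hat A_i,\hat B_i$ be the empirical values of $A_i,B_i$, raised to $0.05$ if they are smaller. For $\beta\in[a_j,b_j]$, output the sum of (6) over the steps $i<j$, plus (8) for step $j$, using empirical values throughout.

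This takes $2\nu M$ calls. By (7), its expected cost is $O(\ell^2\varepsilon^{-2}\ln\frac1\delta)$.

To bound the error, condition on a schedule whose steps are all sound, so that $\nu\le101\ell$. Put
$$\sigma=\sqrt{\nu\ln(1/\delta)/M}\le\varepsilon/\sqrt{C_1}.$$
Changing one answer changes the corresponding $\ln\hat A_i$ or $\ln\hat B_i$ by at most $20/M$. There are three sources of error.

*Complete steps, with ideal answers.* The errors $\ln\hat A_i-\ln A_i$ and $\ln\hat B_i-\ln B_i$ are independent. Each has mean $O(1/M)$, because
$$\Big|\ln\max\{u,0.05\}-\ln p-\frac{u-p}p\Big|=O\big((u-p)^2\big)\qquad(0\le u\le1,\ 0.1\le p\le1).$$
By the bounded differences inequality, each centered error $X$ satisfies $\mathbb Ee^{tX}\le e^{50t^2/M}$ for all real $t$. Apply Doob's maximal inequality to the exponentials of the centered partial sums. With probability at least $1-\delta/6$, all partial sums of (6) then have error $O(\nu/M+\sigma)=O(\sigma)$.

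*Non-ideal answers.* With probability at least $1-\delta/6$, there are at most $2\nu M\eta+O(\sqrt{\nu M\ln(1/\delta)})$ of these, by Azuma–Hoeffding. Together they change any partial sum by $O(\nu\eta+\sigma)$.

*The partial step.* By (5), with probability at least $1-\delta/6$, all $2\nu$ batches have discrepancy at most
$$\eta+O\big(\sqrt{\ln(\nu/\delta)/M}\big)=\eta+O(\sigma).$$
Each integrand in $U$ and $V$ is a difference of two monotone $[0,1]$-valued functions. The right side of (8) is $O(1)$-Lipschitz in $A,B\in[0.05,1]$ and $U,V\in[0,1]$. So its error is $O(\eta+\sigma)$ for all $j$ and $\beta$ at once.

The total error is $O(\ell\eta+\sigma)$. This is at most $\varepsilon$ when $c$ is small and $C_1$ is large. The total failure probability is at most $\delta/2+3\cdot\delta/6=\delta$. ∎

## 4. A lower bound for each instance: proof of Theorem 2

Use the greedy points of Section 2, where now $k=\ell-1\ge1$. Define
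$$f(h)=|\{i\in\{1,\dots,k\}:h<s_i\}|.$$
Since $s_1>\dots>s_k$, we have $f(h)\ge i$ exactly when $h<s_i$. By (3) and stochastic monotonicity,
$$\mathbb E_{\beta_{\max}}f-\mathbb E_{\beta_{\min}}f\ge0.39k.\tag{9}$$

We show that $f$ nevertheless has fluctuations of constant order at every $\beta$. For $a\le b$, Markov's inequality and (1) give
$$\mu_a(H\le m(b))\le e^{(b-a)m(b)}\frac{Z(b)}{Z(a)}=e^{-\int_a^b(u-a)z''(u)\,du}\le e^{-\kappa(a,b)},$$
$$\mu_b(H\ge m(a))\le e^{-(b-a)m(a)}\frac{Z(a)}{Z(b)}=e^{-\int_a^b(b-u)z''(u)\,du}\le e^{-\kappa(a,b)}.$$

Fix $\beta\in\mathbb R$. Let $j$ be the largest index with $g_j\le\beta$, or $j=0$ if there is none. Superadditivity gives $\kappa(g_i,g_{i+d})\ge d$. So for each integer $d\ge0$, each event on the left below is either empty or satisfies the stated bound:
$$\mu_\beta(f\ge j+2+d)\le\mu_{g_{j+1}}\big(H\le m(g_{j+1+d})\big)\le e^{-d},$$
$$\mu_\beta(f\le j-1-d)\le\mu_{g_j}\big(H\ge m(g_{j-d})\big)\le e^{-d}.$$
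These tail bounds give $|\mathbb E_\beta f-j|=O(1)$. Combining them with $e^u\le1+u+u^2e^{|u|}$, we obtain an absolute constant $C_0$ such that
$$0\le\chi_\beta(\theta):=\ln\mathbb E_\beta e^{\theta(f-\mathbb E_\beta f)}\le C_0\theta^2\qquad(\beta\in\mathbb R,\ |\theta|\le1/2).\tag{10}$$

Let $\theta=8\varepsilon/k$, and let $\Gamma'$ have weights $c_he^{\theta f(h)}$. Its log partition function is $z(\beta)+\theta\,\mathbb E_\beta f+\chi_\beta(\theta)$. If $\varepsilon_0$ is small enough, (9) and (10) give
$$q^*(\Gamma)-q^*(\Gamma')\ge3.12\varepsilon-64C_0\varepsilon^2>2\varepsilon.$$
Moreover, for every $\beta$,
$$\mathrm{KL}(\mu_\beta\,\|\,\mu'_\beta)=\chi_\beta(\theta)\le C_0\theta^2.$$
Pinsker's inequality and $k\ge\ell/2$ now prove (b).

For (a), suppose the algorithm makes $N$ calls, with $\mathbb E_\Gamma N<\infty$. By the chain rule, the KL divergence between its transcripts under $\Gamma$ and $\Gamma'$ is at most $C_0\theta^2\,\mathbb E_\Gamma N$. The event that the output is within $\varepsilon$ of $q^*(\Gamma)$ has probability at least $1-\delta$ under $\Gamma$, and at most $\delta$ under $\Gamma'$. By data processing,
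$$C_0\theta^2\,\mathbb E_\Gamma N\ge(1-2\delta)\ln\frac{1-\delta}\delta\ge\frac14\ln\frac1\delta.$$
Since $\theta\le16\varepsilon/\ell$, this proves (a). ∎

## 5. Integer energies: proof of Theorem 3

Note that $\Phi\ge(\ln2)\min\{q,n^2\}$.

### 5.1 Upper bound

Lemma 5(a) and Lemma 5(c), with $\bar m=n$ and $y=\min\{n,\sqrt q\}$, give $\ell^2=O(\Phi)$. It remains to bound the second term of Theorem 1.

If $q\le n^2$, then $\ell\ln(2+q)=O(\ell^2+q)=O(\Phi)$. If $q>n^2$, then $\ell=O(n)$, so
$$\ell\ln(2+q)=O\big(n\ln(1+q/n^2)+n\ln n\big),$$
and $n\ln n=O(\Phi)$.

### 5.2 Lower bound: the first term

The class $\mathcal I(q,n)$ is closed under the map $\Gamma\mapsto\Gamma'$ of Theorem 2. So it suffices to find a member with $\ell\ge2$ and $\ell^2=\Omega(\Phi)$.

**Lemma 7.** For any $h_0>\dots>h_k\ge0$ with $k\ge1$, some instance with these energies has
$$\ell\ge k+1\qquad\text{and}\qquad q^*\le1+8\sum_{i=1}^k\frac{h_{i-1}}{h_{i-1}-h_i}.$$

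*Proof.* Put $\beta_0=0$ and $\beta_i=\beta_{i-1}+8/(h_{i-1}-h_i)$, and use the interval $[\beta_0,\beta_k]$. Choose the weights so that $h_{i-1}$ and $h_i$ are equally likely at the midpoint of $[\beta_{i-1},\beta_i]$.

Under $\mu_{\beta_i}$, the probabilities fall by a factor of at least $e^4$ with each move away from index $i$. Thus $\mu_{\beta_i}(h_i)>0.96$, and $d_{TV}(\mu_{\beta_{i-1}},\mu_{\beta_i})>0.92$. By (2), $\kappa(\beta_{i-1},\beta_i)>1$. Every admissible division must therefore have a point in each open interval $(\beta_{i-1},\beta_i)$. This gives $\ell\ge k+1$.

Let $w_i=c_{h_i}e^{-\beta_ih_i}$. Then $\ln(w_{i-1}/w_i)=(\beta_i-\beta_{i-1})(h_{i-1}+h_i)/2$. Also $Z(\beta_0)\le w_0/0.96$ and $Z(\beta_k)\ge w_k$. Summing gives the bound on $q^*$. ∎

Let $k=\lfloor\sqrt\Phi/32\rfloor$. If $k=0$, take $Z(\beta)=1+5e^{-\beta}$ on $[0,b]$ with $b$ large. Then $q^*<\ln6<2$, and $\kappa(0,b)$ is close to $\ln6>1$. So $\ell\ge2$, which suffices.

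Otherwise put $R=q/(32k)$, and use the integer energies
$$u_0=0,\qquad u_{j+1}=u_j+1+\lfloor u_j/R\rfloor\quad(0\le j<k).$$
They satisfy $u_{j+1}/(u_{j+1}-u_j)\le1+R$. Since $k\le q/32$, Lemma 7 gives $\ell>\sqrt\Phi/32$ and
$$q^*\le1+8k(1+R)\le1+q/2\le q.$$

It remains to check that $u_k\le n$. Since $u_{j+1}+R\le(1+1/R)(u_j+R)$, we have $u_k\le R(e^{k/R}-1)\le ke^{k/R}$. Put $v=\Phi/q\le\ln(1+n^2/q)$. Then $k^2\le qv$ and $k/R\le v/32$. Using $ve^{v/2}\le e^v-1$, we get
$$u_k^2\le qve^{v/16}\le q(e^v-1)\le n^2.$$

### 5.3 Lower bound: the second term

If $q<32n^2$, the second term is $O(\min\{q,n\})=O(\Phi)$, and we are done. Otherwise let $L=\lfloor q/(2n^2)\rfloor\ge16$. Choose $\tau_1,\dots,\tau_n$ independently, with $\tau_i$ uniform on the integers in the block $((i-1)L,iL]$. Consider
$$Z(\beta)=\prod_{i=1}^n(1+e^{\tau_i-\beta})\qquad\text{on }[0,nL+1].$$
Then $q^*=\sum_i\varphi(\tau_i)$, where $\varphi(t)=\ln(1+e^t)-\ln(1+e^{t-nL-1})$. In particular $q^*\le n(nL+1)\le q$, so the instance lies in $\mathcal I(q,n)$.

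On $[1,nL]$ we have $\varphi'\ge(e-1)/(e+1)>0.46$. Take $\varepsilon_0\le0.2$. Then a correct output, together with the other coordinates $\tau_{-i}$, determines $\tau_i$.

An oracle answer is a sum of independent bits $Y_i$ with $\mathbb P(Y_i=1)=1/(1+e^{\beta-\tau_i})$. Strengthen the oracle by revealing all the bits. Let $\Pi$ be the transcript, including the algorithm's coins, and let $N$ be the number of calls.

Suppose block $i$ is at distance $d>0$ from the query $\beta$. Then, whatever $\tau$ is, $Y_i$ takes a value determined by $i$ and $\beta$ except with probability at most $e^{-d}$. Its entropy given the past is therefore $O(e^{-d/2})$. Summing over the blocks, each answer has conditional entropy $O(1)$. By the chain rule,
$$I(\tau;\Pi)=O(\mathbb EN).$$

On the other hand, the likelihood of a transcript factorizes over $i$. So the $\tau_i$ are independent given $\Pi$. Writing $\mathrm{Ent}$ for Shannon entropy, Fano's inequality gives
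$$\mathrm{Ent}(\tau\mid\Pi)=\sum_i\mathrm{Ent}(\tau_i\mid\Pi,\tau_{-i})\le n\big(\ln2+\tfrac14\ln L\big)\le\tfrac12n\ln L.$$
Since $\mathrm{Ent}(\tau)=n\ln L$, we obtain $\mathbb EN=\Omega(n\ln L)=\Omega(n\ln(1+q/n^2))$. ∎

## 6. The sharp constant: proof of Theorem 4

Put $y=1$ for $\mathcal R(q,n)$ and $y=\sqrt q$ for $\mathcal I(q,n)$, so that $\lambda=\ln(n/y)$.

### 6.1 Upper bound

Fix $s>\zeta$ and let $N=\lceil s^2q\lambda/\varepsilon^2\rceil$. We show that $(1+o(1))N$ calls suffice. All estimates below are uniform over the class. By changing the weights, assume $\beta_{\min}=0$. Put $b=\min\{\beta_{\max},q/y\}$.

*The interval $[b,\beta_{\max}]$.* If this interval is nontrivial, then $m(b)\le q/b=y$. Lemma 5(b) or (c), with $\bar m=y$, shows that the instance restricted to it has $\ell=O(\sqrt q)$.

Run Theorem 1 there with accuracy $\varepsilon\lambda^{-1/4}$ and failure probability $1/\lambda$. The expected cost is $O(q\lambda^{1/2}\varepsilon^{-2}\ln\lambda)$. Abort after $q\lambda^{3/4}\varepsilon^{-2}=o(N)$ calls. By Markov's inequality, we obtain error $o(\varepsilon)$ with probability $1-o(1)$.

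*The interval $[0,b]$.* Put $a=q/(n\lambda)$, and define $\gamma$ by $(1+\gamma)^N=1+b/a$. Since $b/a\le\lambda e^\lambda$,
$$\gamma\le(1+o(1))\lambda/N,\qquad\gamma q\le(1+o(1))\varepsilon^2/s^2.$$
Let $\beta_i=a((1+\gamma)^i-1)$ and $d_i=\beta_{i+1}-\beta_i=\gamma(a+\beta_i)$. For $0\le i<N$, independently choose $U_i$ uniformly in $[\beta_i,\beta_{i+1}]$, draw $X_i\sim\mu_{U_i}$, and set $Y_i=d_iX_i$. The estimator $Y=\sum_iY_i$ has mean $\int_0^bm=z(0)-z(b)$.

Put $v_i=d_i(m(\beta_i)-m(\beta_{i+1}))$. Conditioning on $U_i$ gives $\operatorname{Var}Y_i\le v_i+v_i^2$. Integration by parts gives
$$\sum_iv_i\le\gamma\int_0^b(a+u)z''(u)\,du\le\gamma(an+q)=\gamma q(1+1/\lambda).$$
So $\operatorname{Var}Y\le(1+o(1))\varepsilon^2/s^2$.

For the third moments, note that $Y_i\le\gamma(q+U_iX_i)$ and $\mathbb Ee^{U_iX_i}=\mathbb E[Z(0)/Z(U_i)]\le e^q$. Hence $\mathbb EY_i\le2\gamma q$, and $\mathbb P(Y_i>\gamma(2q+t))\le e^{-t}$ for $t\ge0$. It follows that
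$$\mathbb E[Y_i^3;\,Y_i>3\gamma q]=O(\gamma^3q^3e^{-q})=O(\gamma^3).$$
Therefore
$$\sum_i\mathbb E|Y_i-\mathbb EY_i|^3\le3\gamma q\operatorname{Var}Y+O(N\gamma^3)=O(\varepsilon^4).$$

If $\operatorname{Var}Y\le\varepsilon^{5/2}$, apply Chebyshev's inequality. Otherwise apply the Berry–Esseen theorem, whose error is then $O(\varepsilon^{1/4})$. In either case,
$$\mathbb P\big(|Y-\mathbb EY|>(1-\lambda^{-1/4})\varepsilon\big)\le\mathbb P(|G|>s)+o(1).$$
Since $\mathbb P(|G|>s)<\delta$, the sum of the two estimates is eventually $(\varepsilon,\delta)$-correct.

### 6.2 Lower bound

We first bound the power of adaptive tests, using Lindeberg's replacement method.

**Lemma 8.** Fix $v>0$ and let $N\to\infty$. Consider two oracles with the same support, and let $\xi$ be the log likelihood ratio of one answer, second oracle to first. Suppose that under the first oracle, uniformly over queries,
$$\mathbb E\xi^2\le v/N,\qquad\mathbb E\big[|\xi|^3e^{|\xi|}\big]=o(1/N).$$
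Then the two laws of the transcript of any $N$-call algorithm are within total variation distance $\mathbb P(|G|\le\sqrt v/2)+o(1)$.

*Proof.* Let
$$\Psi(x,t)=\mathbb E\big(1-e^{x+\sqrt t\,G-t/2}\big)_+.$$
The distance in question is $\mathbb E\Psi(\xi_1+\dots+\xi_N,0)$, under the first oracle. By Jensen's inequality, $\Psi$ is nondecreasing in $t$. It satisfies $\Psi_t=\frac12(\Psi_{xx}-\Psi_x)$. For fixed $t_0>0$, each of its derivatives is bounded on $t\ge t_0$.

Since $\mathbb Ee^\xi=1$, we have $\mathbb E\xi=-\frac12\mathbb E\xi^2+o(1/N)$. Taylor's formula gives, uniformly in $x$ and $t\ge t_0$,
$$\mathbb E\Psi(x+\xi,t)=\Psi(x,t)+\mathbb E[\xi^2]\,\Psi_t(x,t)+o(1/N)\le\Psi(x,t+v/N)+o(1/N).$$
Apply this conditionally to calls $N,N-1,\dots,1$. The distance is at most
$$\mathbb E\Psi(\xi_1+\dots+\xi_N,t_0)\le\Psi(0,t_0+v)+o(1).$$
Finally, $\Psi(0,t)=\mathbb P(|G|\le\sqrt t/2)$, and $t_0$ is arbitrary. ∎

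*The instance.* Let $y_0=\lceil\sqrt q\,\rceil$. Put $n_0=n$ in the integer case and $n_0=ny_0$ in the real case. In both cases $\ln(n_0/y_0)=\lambda+o(1)$. We use the energies $y_0,y_0+1,\dots,n_0$. In the real case, dividing the energies by $y_0$ and multiplying $\beta$ by $y_0$ gives an equivalent instance with energies in $[1,n]$.

Let $R=q/\lambda\to\infty$ and $I=[4y_0,n_0/4]$. Set
$$c_h=h^{R-1},\qquad[\beta_{\min},\beta_{\max}]=\{R/u:u\in I\}.$$
For $u\in I$, put $w_h=\sqrt R\ln(h/u)$. Then
$$c_he^{-Rh/u}=\frac{u^Re^{-R}}{\sqrt R}\cdot\frac{\sqrt R}h\,e^{-p(w_h)},\qquad p(w)=R\big(e^{w/\sqrt R}-1-w/\sqrt R\big).$$
The points $w_h$ extend beyond $\pm\sqrt R$. Their spacings are $(1+o(1))\sqrt R/h$, and $\sqrt R/h\le\lambda^{-1/2}\to0$. The function $p$ is nonnegative and convex, and it tends to $w^2/2$ locally uniformly. So eventually $p(w)\ge2|w|-10$ for all $w$. Convergence of the resulting dominated Riemann sums gives, uniformly in $u\in I$,
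$$Z(R/u)=(1+o(1))u^Re^{-R}\sqrt{2\pi/R},\qquad\mathbb E_{R/u}w_H^2=1+o(1),\qquad\mathbb E_{R/u}e^{|w_H|}=O(1).\tag{11}$$
In particular $q^*=R(\lambda-\ln16+o(1))\le q$, so the instance lies in the class.

*The statistic.* Let $\bar h$ be the point of $I$ nearest to $h$, and put $f(h)=-\sqrt R\ln\bar h$. For $\beta=R/u$ with $u\in I$, put $f_\beta=f+\sqrt R\ln u$. Then $|f_\beta(h)|\le|w_h|$.

For $\beta$ outside $[\beta_{\min},\beta_{\max}]$, define $f_\beta$ as at the nearer endpoint. Then $|f_\beta|$ is monotone in $h$, and it is stochastically smaller under $\mu_\beta$ than at that endpoint. So (11) gives, uniformly over all real $\beta$,
$$\mathbb E_\beta f_\beta^2\le1+o(1),\qquad\mathbb E_\beta e^{|f_\beta|}=O(1).\tag{12}$$
It also gives
$$\Lambda:=\mathbb E_{\beta_{\max}}f-\mathbb E_{\beta_{\min}}f=\sqrt R\ln\frac{n_0}{16y_0}+O(1)=(1+o(1))\sqrt{q\lambda}.$$

*The testing argument.* Fix $0<s<\zeta$. Suppose that, along a subsequence, a correct algorithm makes at most $N=\lfloor s^2q\lambda/\varepsilon^2\rfloor$ calls. We may assume that it makes exactly $N$. Fix $\alpha>2$, a number $s'$ and an integer $J$ with
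$$\alpha s/2<s'<\zeta,\qquad J\,\mathbb P(|G|>s')>(J+1)\delta.$$

Put $\theta=\alpha\varepsilon/\Lambda$. For $0\le j\le J$, let $\Gamma_j$ have weights $c_he^{j\theta f(h)}$. By (12),
$$q_j^*:=q^*(\Gamma_j)=q^*-j\theta\Lambda+O(\theta^2)=q^*-j\alpha\varepsilon+o(\varepsilon).$$
So all the $\Gamma_j$ lie in the class, and consecutive values $q_j^*$ are more than $2\varepsilon$ apart.

Under $\Gamma_j$, the law of an answer has density $(1+O(\theta))e^{j\theta f_\beta}$ with respect to $\mu_\beta$. Write $\mathbb E^j$ for expectation under this law. The log likelihood ratio of $\Gamma_{j+1}$ to $\Gamma_j$ is
$$\xi=\theta(f_\beta-\mathbb E^jf_\beta)+O(\theta^2).$$
By (12), $\mathbb E^j\xi^2\le(1+o(1))\theta^2$ and $\mathbb E^j[|\xi|^3e^{|\xi|}]=O(\theta^3)$. Since $N\theta^2\to\alpha^2s^2$, Lemma 8 applies with $v=4s'^2$.

Let $\mathcal E_j$ be the event that the output is below $(q_j^*+q_{j+1}^*)/2$. Lemma 8 gives
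$$\mathbb P_{\Gamma_j}(\mathcal E_j)+\mathbb P_{\Gamma_{j+1}}(\mathcal E_j^c)\ge\mathbb P(|G|>s')-o(1)\qquad(0\le j<J).$$
Under $\Gamma_j$, the events $\mathcal E_j$ and $\mathcal E_{j-1}^c$ are disjoint, and each implies an error larger than $\varepsilon$. Summing over $j$ therefore gives
$$(J+1)\delta\ge J\,\mathbb P(|G|>s')-o(1).$$
This contradicts the choice of $J$. ∎

## References

- **[AHNTW]** S. Arunachalam, V. Havlicek, G. Nannicini, K. Temme, P. Wocjan. Simpler (classical) and faster (quantum) algorithms for Gibbs partition functions. *Quantum* 6, 2022. arXiv:2009.11270.
- **[Be]** C. H. Bennett. Efficient estimation of free energy differences from Monte Carlo data. *J. Comput. Phys.* 22, 1976.
- **[BSVV]** I. Bezáková, D. Štefankovič, V. Vazirani, E. Vigoda. Accelerating simulated annealing for the permanent and combinatorial counting problems. *SIAM J. Comput.* 37, 2008.
- **[BZ]** M. V. Burnashev, K. Sh. Zigangirov. An interval estimation problem for controlled observations. *Probl. Inf. Transm.* 10, 1974.
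- **[GLYYZ]** H. Guo, H. Liu, X. Yang, Y. Yin, Y. Zhang. Optimal simulated annealing for partition function estimation. arXiv:2609.20337, 2026.
- **[GM]** A. Gelman, X.-L. Meng. Simulating normalizing constants: from importance sampling to bridge sampling to path sampling. *Statist. Sci.* 13, 1998.
- **[HK]** D. G. Harris, V. Kolmogorov. Parameter estimation for Gibbs distributions. *ACM Trans. Algorithms* 21(1), 2024. arXiv:2007.10824.
- **[HKLYZ]** D. G. Harris, V. Kolmogorov, H. Liu, Y. Yin, Y. Zhang. Near-optimal parallel approximate counting via sampling. arXiv:2604.01263, 2026.
- **[Hu]** M. Huber. Approximation algorithms for the normalizing constant of Gibbs distributions. *Ann. Appl. Probab.* 25, 2015.
- **[Ko]** V. Kolmogorov. A faster approximation algorithm for the Gibbs partition function. *COLT*, 2018. arXiv:1608.04223.
- **[Ma]** P. Massart. The tight constant in the Dvoretzky–Kiefer–Wolfowitz inequality. *Ann. Probab.* 18, 1990.
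- **[SVV]** D. Štefankovič, S. Vempala, E. Vigoda. Adaptive simulated annealing: a near-optimal connection between sampling and counting. *J. ACM* 56(3), 2009.
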